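\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tG}{\widetilde{\Gamma}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}

\title{A short proof of Kapustka's theorem on numerical $K3^{[2]}$ fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kapustka proved that if O'Grady's polarization maps a numerical $K3^{[2]}$ birationally into $\PP^5$, then the image has degree between $9$ and $12$ and the base scheme is finite of length at most $3$. We give a short proof, in which liaison theory is replaced by a divisibility argument for the adjoint hypersurface.
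\end{abstract}

\maketitle

\section{Introduction}

This note concerns projective models of hyper-K\"ahler fourfolds.

\begin{defn}
A \emph{hyper-K\"ahler manifold} is a simply connected compact K\"ahler manifold whose holomorphic $2$-forms are the multiples of one symplectic form.
\end{defn}

Together with tori and Calabi--Yau manifolds, these are the factors in the Beauville--Bogomolov decomposition \cite{B}. Their second cohomology carries a primitive integral quadratic form $q$, and in dimension four $\int\alpha^4$ is a constant multiple of $q(\alpha)^2$. Guan \cite{G} showed that a hyper-K\"ahler fourfold has $b_2\leq 8$ or $b_2=23$. The latter value is attained by the Hilbert square of a $K3$ surface. A fourfold with the same lattice $(H^2,q)$ and the same constant as the Hilbert square is called a \emph{numerical $K3^{[2]}$}.

O'Grady \cite{O} conjectured that every numerical $K3^{[2]}$ is a deformation of a Hilbert square. He reduced this to excluding certain birational maps onto hypersurfaces in $\PP^5$, and Kapustka \cite{K} placed strong restrictions on those maps. Our purpose is to reprove Kapustka's theorem by a short and direct argument.

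The conjecture has since been proved by Debarre, Huybrechts, Macr\`i and Voisin \cite{DHMV}, using Lagrangian fibrations. A recent preprint \cite{FWZ} treats all fourfolds with $b_2=23$. Combined with the global Torelli theorem and the theory of double EPW sextics \cite{O2}, the result of \cite{DHMV} shows a posteriori that the birational maps in question do not exist. That route is much longer than the one taken here, and we use no part of it.

\section{The O'Grady program}

The program starts from the following result \cite[Prop.~3.2 and \S4]{O}, which fixes the setting of the theorem.

\begin{thm}[O'Grady]\label{T}
Every numerical $K3^{[2]}$ deforms to a hyper-K\"ahler fourfold $X$ with a divisor $H$, of class $h$, such that:
\begin{enumerate}
\item $H$ is ample and $q(h)=2$, so that $H^4=12$;
\item $h$ generates $H^{1,1}_{\ZZ}(X)$;
\item the class of every curve in $X$ is an integer multiple of $h^3/6$;
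\item two distinct members of $|H|$ meet in an integral surface;
\item three independent members of $|H|$ meet in a scheme of pure dimension one;
\item $\chi(\oo_X(nH))=\frac12n^4+\frac52n^2+3$ for all $n\in\ZZ$.
\end{enumerate}
\end{thm}

Fix such a pair $(X,H)$. By (2) we have $\Pic X=\ZZ H$, and by (3) every curve has even $H$-degree. By (5) the base scheme $B$ of $|H|$ has dimension at most one. We shall not need (4). Kodaira vanishing and (6) give
\begin{equation}\label{h0}
h^0(\oo_X(H))=6,\qquad h^0(\oo_X(2H))=21.
\end{equation}
Let $\varphi\colon X\dashrightarrow X'\subset\PP^5$ be the map given by $|H|$, where $X'$ is the closure of the image.

\begin{thm}[Kapustka \cite{K}]\label{main}
Suppose that $\varphi\colon X\dashrightarrow X'$ is birational. Then the degree $d$ of $X'$ satisfies $9\leq d\leq 12$, and $B$ is finite (possibly empty) of length at most $12-d\leq 3$.
\end{thm}

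In Section \ref{prel} we see that $6\leq d\leq 12$. The proof then has three parts:
\begin{itemize}
\item $d=6$ is excluded in Section \ref{s6};
\item $d=7$ and $d=8$ are excluded in Section \ref{s78};
\item for $d\geq 9$ the base scheme is bounded in Section \ref{s9}.
\end{itemize}

The second part is the long one in \cite{K}. There a surface section of $X'$ is normalized explicitly for each possible shape of $B$, and its conductor curve is ruled out by degree computations, liaison theory and results on Hartshorne--Rao modules. We work instead with the adjoint form $A$, which has degree $d-6\leq 2$. By \eqref{h0}, every section of $H$ or $2H$ is a polynomial. Hence a form of degree at most $d-4$ which is divisible by $A$ on $X$ is divisible by $A$ as a polynomial. On the other hand, $X'$ is singular along the image of the divisor of $A$, and this produces a form with the first property but not the second. No description of $B$ or of the normalization is required.

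Several ingredients come from earlier work. The degree formula \eqref{deg} is a form of one due to O'Grady \cite[\S4]{O}. The argument for $d=6$ is Kapustka's. So is the idea of excluding a base curve for $d=9$ by parity, although we read the parity off a curve section rather than the conductor. For $d=12$, Kapustka \cite{K2} uses the equality $\Sym^2H^0(\oo_X(H))=H^0(\oo_X(2H))$ and studies divisor classes on the adjoint sextic. This is the closest precedent for Section \ref{s78}. Finally, a footnote in the arXiv version of \cite{O} announces that $d\leq 8$ can be excluded; we do not know the argument intended there.

\section{Preliminaries}\label{prel}

From now on $\varphi$ is birational. Put
$$S=\CC[x_0,\dots,x_5],\qquad R=\bigoplus_{k\geq0}H^0(\oo_X(kH)),$$
where the $x_i$ form a basis of $R_1$. The kernel of $S\to R$ is generated by the equation $F$ of $X'$, an irreducible form of degree $d$. For a form $P$ that is nonzero in $R$, we write $\dv(P)$ for its divisor on $X$.

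Choose a resolution $\pi\colon\tX\to X$ of the base ideal which is an isomorphism over $X\setminus B$, and write
$$\I_B\cdot\oo_{\tX}=\oo_{\tX}(-E),\qquad E=\sum m_iE_i,\qquad L=\pi^*H-E.$$
The sections of $H$ generate $\oo_{\tX}(L)$ and define a birational morphism $\rho\colon\tX\to X'$. Thus $L^4=d$.

\subsection{The adjoint form}

We use the classical description of canonical forms on a resolution of a hypersurface \cite[Prop.~9.3.48]{L}. The natural identification over the locus where $\rho$ is an isomorphism extends to an inclusion
\begin{equation}\label{trace}
\rho_*\omega_{\tX}\subset\omega_{X'}\simeq\oo_{X'}(d-6),
\end{equation}
where the last isomorphism is the Poincar\'e residue. Let $\eta$ be a nowhere vanishing $4$-form on $X$. Then $\pi^*\eta$ gives a nonzero section of $\oo_{X'}(d-6)$. So $d\geq6$, and this section is the restriction of a form $A\in S_{d-6}$, the \emph{adjoint form}.

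\begin{lem}\label{adj}
In $R$, the form $A$ divides every partial derivative $\partial_iF$.
\end{lem}

\begin{proof}
In the chart $x_0=1$, the definition of $A$ reads
$$(\partial_iF)\,\eta=\pm A\;\varphi^*\bigl(dx_1\wedge\dots\wedge\widehat{dx_i}\wedge\dots\wedge dx_5\bigr),\qquad 1\leq i\leq5.$$
Since $\eta$ has no zeros, $\partial_iF/A$ is regular on $X\setminus\dv(x_0)$ for $i\geq1$. By Euler's relation the same holds for $i=0$. The other charts are treated alike, so each $\partial_iF/A$ is a section of $5H$ over $X\setminus B$. It extends to $X$ because $B$ has codimension at least three.
\end{proof}

\subsection{Forms of small degree}

\begin{lem}\label{div}
Let $P$ be a nonzero form of degree $1$ or $2$.
\begin{enumerate}
\item If a form $G$ of degree at most $\deg P+2$ is divisible by $P$ in $R$, then it is divisible by $P$ in $S$.
\item If $P$ is irreducible, then $\dv(P)$ is a prime divisor.
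\end{enumerate}
\end{lem}

\begin{proof}
As $d\geq 6$, the map $S_k\to R_k$ is injective for $k\leq4$. By \eqref{h0} it is bijective for $k\leq2$. In (1) the quotient $G/P$ is therefore given by a form $G'$. Then $G-PG'$ has degree at most $4$ and vanishes in $R$, so it vanishes in $S$.

For (2), recall that $\Pic X=\ZZ H$. If $\dv(P)$ is not prime, it is a sum of two members of $|H|$, and then $P$ is a product of two linear forms.
\end{proof}

\subsection{A general curve section}\label{curve}

Let $\tG\subset\tX$ be the preimage of a general plane in $\PP^5$. By Bertini's theorem it is a smooth irreducible curve not contained in $E$. Put $\Gamma=\pi(\tG)$, and let $C\subset X$ be the intersection of the three corresponding members of $|H|$. Outside $B$ the schemes $C$ and $\Gamma$ coincide. Hence
$$[C]=\Gamma+\Sigma,$$
where $\Sigma$ is an effective cycle whose support is the union of the curves in $B$. Set $b=E\cdot\tG=E\cdot L^3\geq0$. Then $H\cdot\Gamma=(L+E)\cdot L^3=d+b$, so
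\begin{equation}\label{deg}
12=d+b+H\cdot\Sigma.
\end{equation}
In particular $d\leq12$. Note that $H\cdot\Sigma$ is even, and that it is zero exactly when $B$ is finite.

\begin{lem}\label{exc}
Suppose that $d\geq7$. If $Y=\rho(E_i)$ is a threefold, then $\deg Y\leq3$.
\end{lem}

\begin{proof}
Since $L$ is nef, \eqref{deg} gives
$$m_i\deg Y\leq m_iE_i\cdot L^3\leq b\leq5-H\cdot\Sigma.$$
This proves the lemma if $m_i\geq2$ or $\Sigma\neq0$. Otherwise $m_i=1$ and $\pi(E_i)$ is a point $p\in B$. The sections of $H$ vanishing to order at least two at $p$ form a space of dimension at least $6-4=2$. They vanish to order greater than $m_i$ along $E_i$, so they still vanish on $E_i$ when viewed as sections of $L$. Thus $Y$ lies in two distinct hyperplanes, and $\deg Y=1$.
\end{proof}

\section{Proof of Theorem \ref{main} in the case $d=6$}\label{s6}

Here $A$ is a nonzero constant, so \eqref{trace} is an equality $\rho_*\omega_{\tX}=\oo_{X'}$. The Grauert--Riemenschneider theorem \cite[Thm.~4.3.9]{L} says that $R^j\rho_*\omega_{\tX}=0$ for $j>0$. Therefore
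$$h^2(\oo_X)=h^2(\oo_{\tX})=h^2(\omega_{\tX})=h^2(\oo_{X'})=0,$$
the last equality because $X'$ is a hypersurface in $\PP^5$. But the symplectic form gives $h^2(\oo_X)=1$, a contradiction.

\section{Proof of Theorem \ref{main} in the cases $d=7,8$}\label{s78}

Now $A$ is linear or quadratic.

\begin{prop}\label{key}
Let $P$ be an irreducible factor of $A$. There is an irreducible threefold $Y\subset X'\cap\{P=0\}$ such that:
\begin{enumerate}
\item every form of degree at most $\deg P+2$ that vanishes on $Y$ is a multiple of $P$;
\item $X'$ is singular along $Y$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{div}(2), the divisor $\Delta=\dv(P)$ is prime. Let $Y$ be a component of $X'\cap\{P=0\}$ containing $\varphi(\Delta\setminus B)$. A form vanishing on $Y$ vanishes on $\Delta$, so it is divisible by $P$ in $R$. Thus (1) follows from Lemma \ref{div}(1).

A cone over $Y$ with vertex a point outside $\{P=0\}$ is an irreducible hypersurface of degree at most $\deg Y$, different from $\{P=0\}$. So (1) gives $\deg Y\geq4$. Some prime divisor of $\tX$ maps onto $Y$, and by Lemma \ref{exc} it is not one of the $E_i$. It is therefore the strict transform of a prime divisor of $X$ on which $P$ vanishes, that is, of $\Delta$. Hence $\varphi(\Delta\setminus B)$ is dense in $Y$. By Lemma \ref{adj} all $\partial_iF$ vanish on $\Delta$, and (2) follows.
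\end{proof}

\subsection{Suppose first that $A$ is an irreducible quadratic form}

Then $d=8$. The quadric $Q=\{A=0\}$ is normal, and it is a cone (possibly with empty vertex) over a smooth quadric $Q_0$ of positive dimension. Taking cones gives an isomorphism $\Pic Q_0\simeq\Cl Q$ \cite[Ex.~II.6.3, II.6.5]{Ha}. Its inverse is restriction to a general linear section, so effective classes correspond. Now $Q_0$ is $\PP^1$, or $\PP^1\times\PP^1$, or has Picard group generated by $\oo(1)$. In each case a class whose double is effective is itself effective. The same is therefore true in $\Cl Q$.

Let $\ell$ be the hyperplane class of $Q$, and take $Y$ from Proposition \ref{key} with $P=A$. By part (2), $F|_Q$ vanishes to order at least two along $Y$. So $8\ell-2Y$ is effective, and hence so is $4\ell-Y$. Since sections of $\oo_Q(4)$ lift to $\PP^5$, some quartic form vanishes on $Y$ without being a multiple of $A$. This contradicts part (1).

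\subsection{Suppose next that $A$ has a linear factor}

\begin{lem}\label{square}
If $x_0$ divides $A$, then $d=8$ and $F\equiv G^2\pmod{x_0^2}$ for a quartic form $G$ not divisible by $x_0$.
\end{lem}

\begin{proof}
Apply Proposition \ref{key} with $P=x_0$. Then $Y=\{x_0=G_0=0\}$ for an irreducible form $G_0\in\CC[x_1,\dots,x_5]$, and $\deg G_0\geq4$ by part (1). Write
$$F\equiv F_0+x_0F_1\pmod{x_0^2},\qquad F_0,F_1\in\CC[x_1,\dots,x_5].$$
Here $F_0\neq0$ because $F$ is irreducible. By part (2), $G_0^2$ divides $F_0$ and $G_0$ divides $F_1$. Hence $d=8$, and after rescaling $G_0$ we have $F_0=G_0^2$ and $F_1=2G_0G_1$. Take $G=G_0+x_0G_1$.
\end{proof}

This excludes $d=7$. For $d=8$ we may assume that $A=x_0x_1$ or $A=x_0^2$. In each case we exhibit a quartic form which is divisible by $A$ in $R$ but not by $x_0$ in $S$, contrary to Lemma \ref{div}(1).

\subsubsection{The case $A=x_0x_1$}
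Lemma \ref{square}, applied to both factors, gives quartics $G$ and $G'$ with $F\equiv G^2\pmod{x_0}$ and $F\equiv G'^2\pmod{x_1}$. Changing the sign of $G'$ if necessary, we have $G\equiv G'$ modulo the prime ideal $(x_0,x_1)$. Write $G-G'=x_0U+x_1V$ and put
$$G''=G-x_0U=G'+x_1V.$$
Then $G''^2\equiv F$ both modulo $x_0$ and modulo $x_1$. Since $F=0$ in $R$, the form $G''$ vanishes on the distinct prime divisors $\dv(x_0)$ and $\dv(x_1)$. So it is divisible by $A$ in $R$. It is not divisible by $x_0$ in $S$, because $G$ is not.

\subsubsection{The case $A=x_0^2$}
Take $G$ from Lemma \ref{square}. Since $G\not\equiv0\pmod{x_0}$, there is an $i\geq1$ with $\partial_iG\not\equiv0\pmod{x_0}$. By Lemma \ref{div}(1), the cubic $\partial_iG$ does not vanish identically on the prime divisor $\dv(x_0)$. Differentiating the congruence for $F$ gives
$$\partial_iF\equiv2G\,\partial_iG\pmod{x_0^2}.$$
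By Lemma \ref{adj}, the product $G\,\partial_iG$ therefore vanishes to order at least two along $\dv(x_0)$. Hence so does $G$. Thus $G$ is divisible by $A$ in $R$, but not by $x_0$ in $S$.

\section{Proof of Theorem \ref{main} in the cases $d\geq9$}\label{s9}

We now know that $9\leq d\leq12$. We keep the notation of Section \ref{curve}.

\begin{prop}
The scheme $B$ is finite.
\end{prop}

\begin{proof}
Suppose that $\Sigma\neq0$. Then \eqref{deg} gives $H\cdot\Sigma=2$ and $b\leq1$. Since all curves have even degree, $\Sigma$ is an irreducible curve with multiplicity one. The complete intersection $C$ is thus generically reduced, hence reduced, and $C=\Gamma\cup\Sigma$. It is connected, being cut out by three ample divisors on a smooth fourfold. So $\Gamma$ meets $\Sigma\subset B$, which forces $b=1$. Also $H\cdot\Gamma=12-2=10$.

The equality $b=1$ means that $\I_B$ generates on $\tG$ the ideal of a single reduced point. Let $p\in\Gamma$ be its image. The map $\tG\to\Gamma$ is an isomorphism away from $p$, and over $p$ it is injective and unramified. It is therefore an isomorphism, and $\Gamma\cap B$ is the reduced point $p$. The nonempty subscheme $\Gamma\cap\Sigma$ is then also the reduced point $p$, so the ideal of $\Sigma$ in $C$ is $\oo_\Gamma(-p)$. By duality and adjunction,
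$$\omega_\Gamma\simeq\mathcal{H}om_{\oo_C}(\oo_\Gamma,\omega_C)\simeq\omega_C|_\Gamma(-p)\simeq\oo_\Gamma(3H)(-p).$$
Taking degrees gives $2g(\Gamma)-2=29$, which is impossible.
\end{proof}

Finally, four general members of $|H|$ now meet in a finite scheme of length $H^4=12$. This scheme contains $B$, as well as $L^4=d$ points outside $B$. So $B$ has length at most $12-d\leq3$, and Theorem \ref{main} is proved.

\end{document}
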